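\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\wX}{\widetilde X}

\title[Fibring irreducible lattices]{Fibring irreducible lattices in products of symmetric spaces, trees, and Salvetti complexes}
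\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the product of a non-positively curved symmetric space and the universal cover of a Salvetti complex admits an irreducible uniform lattice. For every $k$, we determine when it admits one mapping onto the integers with kernel of type $\F_k$ or $\FP_k$. We also compute the Bieri--Neumann--Strebel--Renz invariants of all irreducible uniform lattices in products of symmetric spaces and trees. Along the way we prove a conjecture of Hughes on first cohomology and answer a question of Zaremsky on virtual fibring of right-angled Artin groups.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{uniform lattice} in a locally compact group is a discrete cocompact subgroup. We call it \emph{irreducible} if none of its finite index subgroups is a direct product of two infinite groups. By Margulis's normal subgroup theorem \cite{Mar}, an irreducible lattice $\Gamma$ in a higher rank semisimple Lie group with finite centre has no non-zero characters $\Gamma\to\RR$. In products of more general $\CAT(0)$ spaces such characters do occur, and one can ask about their kernels.

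We say $\Gamma$ is \emph{$\F_k$-fibred} (resp. \emph{$\FP_k$-fibred}) if it maps onto $\ZZ$ with kernel of type $\F_k$ (resp. $\FP_k$). It is \emph{algebraically fibred} if it is $\F_1$-fibred, and it \emph{fibres over the circle} if the kernel can be chosen to have a finite classifying space. The first two properties are detected by the Bieri--Neumann--Strebel--Renz (BNSR) invariants $\Sigma^k(\Gamma)\subseteq\Sigma^k(\Gamma;\ZZ)$ of \cite{BNS,BR,Renz}. Hughes raised the following problem.

\begin{question}[{\cite[Question~1.2]{Hug}}]\label{Q}
Must a uniform lattice in a product of two proper minimal unbounded $\CAT(0)$ spaces be reducible as soon as one of its BNSR invariants is non-empty?
\end{question}

He proved that the answer is yes for the product of a Euclidean space and a tree \cite[Theorem~A]{Hug}, but no in general \cite[Theorem~C]{Hug}. To describe his counterexamples, let $L$ be a non-empty finite flag complex with right-angled Artin group $A_L$ and Salvetti complex $X_L$, and let $S_L$ be the group of cubical automorphisms of the universal cover $\wX_L$. Building on work of Huang \cite{Hua} and Horbez--Huang \cite{HH}, he turns an irreducible lattice in $H\times\Aut(\calt)$, where $\calt$ is the $3$-regular tree, into a fibred irreducible lattice in $H\times S_L$ (see \cite{HM} for a related construction). This requires that $L$ is not a join and that some fibred character of $A_L$ vanishes on two non-adjacent vertices. Among the problems left open in \cite{Hug} are Question~\ref{Q} for products of trees, and the question of when $\Isom(\EE^n)\times S_L$ has any irreducible uniform lattice.

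Our main result settles Question~\ref{Q} for every symmetric space, every $L$, and every degree. Throughout the paper
\[M=\EE^n\times Y_1\times\dots\times Y_r,\]
where the $Y_j$ are irreducible symmetric spaces of non-compact type. We allow $M$ to be a point. Write $L=L_1*\dots*L_m$, where no $L_i$ is a join. As in \cite{Hua}, a flag complex is \emph{star-rigid} if the identity is its only automorphism fixing the closed star of some vertex pointwise. For a simplex $\sigma$, we write $|\sigma|$ for its number of vertices and $L\setminus\sigma$ for the full subcomplex on the other vertices.

\begin{thmx}\label{A}
Suppose that $M$ is not a point or that $m\geq2$. Then $\Isom(M)\times S_L$ contains an irreducible uniform lattice if and only if $n\neq1$ and $L$ is not a cone. In that case the following are equivalent for each $1\leq k\leq\infty$:
\begin{enumerate}
\item some irreducible uniform lattice $\Gamma$ has $\Sigma^k(\Gamma)\neq\emptyset$;
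\item some torsion-free irreducible uniform lattice is $\F_k$-fibred;
\item there is a simplex $\sigma$, consisting of one vertex from each star-rigid $L_i$, such that $L\setminus\sigma$ is $(k-1)$-connected and $\Lk(\tau)\setminus\sigma$ is $(k-1-|\tau|)$-acyclic for every non-empty face $\tau$ of $\sigma$.
\end{enumerate}
When $k=\infty$, the lattice in (2) fibres over the circle. The equivalence also holds with $\Sigma^k(\Gamma;\ZZ)$, $\FP_k$, and `acyclic' in place of $\Sigma^k(\Gamma)$, $\F_k$, and `connected'.
\end{thmx}

Here $\sigma$ is empty if no $L_i$ is star-rigid. For $k=1$, condition (3) says that $L$ is connected, which answers \cite[Question~1.4]{Hug} positively and adds a converse. The theorem also yields irreducible lattices fibring over the circle with a Euclidean factor of any dimension $n\geq2$. On the other hand, it can happen that $A_L$ fibres over the circle and no irreducible lattice does. These examples are in Section~\ref{sec.examples}.

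The first step of the proof is to locate the characters. The case $m=1$ of the next theorem proves \cite[Conjecture~1.3]{Hug}; the case $m=1$, $M=\EE^n$ is \cite[Proposition~3.1]{Hug}. The theorem is close in spirit to Shalom's superrigidity for characters \cite{Sha}, but we make no density assumption on the projections.

\begin{thmx}\label{B}
Let $X=X_1\times\dots\times X_m$, with $m\geq1$, be a product of unbounded cocompact locally finite $\CAT(0)$ polyhedral complexes. If $\Gamma$ is an irreducible uniform lattice in $\Isom(M)\times\prod_i\Aut(X_i)$, then
\[H^1(\Gamma;\ZZ)\cong H^1(X/\Gamma;\ZZ)\quad\text{and}\quad H^1(\Gamma;\RR)\cong\bigoplus_{i=1}^mH^1(X_i/\Gamma;\RR).\]
\end{thmx}

When the $X_i$ are trees we can compute every invariant of every irreducible lattice.

\begin{thmx}\label{C}
In Theorem~\ref{B}, suppose that each $X_i$ is a leafless tree other than a line. If a non-zero character $\varphi$ has exactly $s$ non-zero components, then for $k\geq1$
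\[[\varphi]\in\Sigma^k(\Gamma)\iff[\varphi]\in\Sigma^k(\Gamma;\ZZ)\iff k<s.\]
Thus $\Gamma$ is $\F_k$-fibred if and only if at least $k+1$ of the graphs $X_i/\Gamma$ contain a cycle. Moreover, if $n\neq1$, $m\geq2$, and the trees are regular, then some torsion-free irreducible uniform lattice is $\F_{m-1}$-fibred.
\end{thmx}

Taking $m=1$ extends the non-fibring statement of \cite[Theorem~A]{Hug} from $\EE^n$ to all $M$. Taking $M$ to be a point shows that Question~\ref{Q} has a negative answer for every product of two regular trees of valence at least $3$. The formula agrees with Meinert's for direct products of free groups \cite{Mei94}.

Our obstruction to fibring also applies to lattices in $S_L$ alone. This answers a question of Zaremsky recorded by Fisher--Hughes--Leary \cite{FHL}, who proved the homological analogue of the second statement below.

\begin{corx}\label{D}
If a uniform lattice $\Gamma$ in $S_L$ has $\Sigma^k(\Gamma)\neq\emptyset$, then $L$ is $(k-1)$-connected. In particular, a right-angled Artin group which is virtually $\F_k$-fibred is $\F_k$-fibred.
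\end{corx}

Finally, by \cite[Corollary~B]{Hug}, a uniform lattice acting on the product of $\EE^2$ and a leafless tree other than a line virtually fibres over the circle exactly when it is reducible. Higher dimensions were left open there, because the lattices were not known to be virtually torsion-free. The restriction turns out to be necessary.

\begin{thmx}\label{E}
There is a locally finite leafless cocompact tree $\calt$, not a line, such that $\Isom(\EE^2)\times\Aut(\calt)$ has a uniform lattice which is not virtually torsion-free. For each $n\geq3$, some reducible uniform lattice in $\Isom(\EE^n)\times\Aut(\calt)$ does not virtually fibre over the circle.
\end{thmx}

\subsection{A remaining question}
Theorem~\ref{A} decides which spaces carry a fibred irreducible lattice. Unlike Theorem~\ref{C}, it does not compute the invariants of each individual lattice.

\begin{question}
Is there a combinatorial description of $\Sigma^k(\Gamma)$ for an arbitrary irreducible uniform lattice $\Gamma$ in $\Isom(M)\times S_L$?
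\end{question}

\section{Preliminaries}

\subsection{Lattices and irreducibility}
The letters $X$ and $X_i$ denote locally finite $\CAT(0)$ polyhedral complexes whose groups of cellular isometries act cocompactly. Actions on $M\times X$ are diagonal, isometric on $M$, and cellular and isometric on $X$. An action is \emph{geometric} if it is proper and cocompact; it may have a finite kernel. If $\Gamma$ acts geometrically on $M\times X$, then the stabilisers of the cells of $X$ are commensurable and act geometrically on $M$. In particular they are of type $\F_\infty$.

\begin{thm}[Caprace--Monod {\cite[Theorem~4.2]{CM}, \cite[\S2]{CMe}}]\label{CM}
Let $\Gamma$ be a discrete cocompact group of isometries of a proper $\CAT(0)$ space $W$. If $\Gamma$ is irreducible, then for every finite index subgroup $\Gamma_0$ and every $\Gamma_0$-equivariant splitting $W=W_1\times W_2$ with unbounded factors, the projections of $\Gamma_0$ to $\Isom(W_1)$ and $\Isom(W_2)$ are non-discrete. The converse holds if $\Gamma$ acts minimally, for example if $W$ is geodesically complete.
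\end{thm}

The following is well known; compare \cite[Theorem~2(v)]{CMe}.

\begin{lemma}\label{centre}
Let $W$ be an unbounded proper $\CAT(0)$ space. If $\Gamma$ acts diagonally and geometrically on $\RR\times W$, and by translations on $\RR$, then $\Gamma$ is reducible.
\end{lemma}
\begin{proof}
Fix $w\in W$ and choose $\gamma_i\in\Gamma$ taking $(0,w)$ to within a bounded distance of $(i,w)$. Each member $g$ of a finite generating set has constant displacement on $\RR\times\{w\}$, so $\gamma_i^{-1}g\gamma_i$ takes finitely many values. Pass to a subsequence on which it is constant for every $g$. For $i$ much larger than $j$, the element $z=\gamma_i\gamma_j^{-1}$ is then central and translates $\RR$ non-trivially. Hence some $\pi\colon\Gamma\to\ZZ$ has $\pi(z)\neq0$, and $\langle z\rangle\times\ker\pi$ has finite index in $\Gamma$. The group $\ker\pi$ is infinite because $W$ is unbounded.
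\end{proof}

\subsection{BNSR invariants}
The BNSR invariants are sets of classes $[\varphi]$ of non-zero characters up to positive scaling, and $\Sigma^\infty=\bigcap_k\Sigma^k$. Membership is unaffected by restricting to a finite index subgroup. For $\Gamma$ of type $\F_\infty$, the kernel of a non-zero $\varphi\colon\Gamma\to\ZZ$ is of type $\F_k$ (resp. $\FP_k$) if and only if both $[\pm\varphi]$ lie in $\Sigma^k(\Gamma)$ (resp. $\Sigma^k(\Gamma;\ZZ)$) \cite{BR,Renz}.

Let $\Gamma$ act cocompactly on $X$. A \emph{height function} for $\varphi$ is a continuous $h\colon X\to\RR$ with $h(\gamma x)=h(x)+\varphi(\gamma)$. One exists if and only if $\varphi$ vanishes on the vertex stabilisers: define it on the vertices and extend over the barycentric subdivision by averaging. Two height functions for $\varphi$ differ by a bounded function, and they are bounded if and only if $\varphi=0$. Put $X_{\geq t}=h^{-1}[t,\infty)$. We use the version of Brown's criterion for characters due to Meinert \cite{Mei96,Mei97} and Bux--Hartmann--Quintanilha \cite{BHQ}.

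\begin{thm}\label{Brown}
Let $\Gamma$ act cocompactly on $X$ with cell stabilisers of type $\F_\infty$, let $h$ be a height function for $\varphi\neq0$, and let $k<\infty$. Then $[\varphi]\in\Sigma^k(\Gamma)$ (resp. $\Sigma^k(\Gamma;\ZZ)$) if and only if there is $\lambda\geq0$ such that, for all $t\in\RR$ and $0\leq j<k$, every $j$-sphere (resp. reduced $j$-cycle) in $X_{\geq t}$ is null-homotopic (resp. a boundary) in $X_{\geq t-\lambda}$.
\end{thm}

The constant $\lambda$ can be taken independent of $t$ because $\varphi(\Gamma)$ is cobounded in $\RR$.

\subsection{Right-angled Artin groups}
The group $A_L$ is generated by the vertices of $L$, with adjacent vertices commuting. The complex $X_L$ has one vertex and a torus for each simplex of $L$. Its universal cover is a geodesically complete $\CAT(0)$ cube complex whose edges and hyperplanes are labelled by vertices of $L$. Each vertex link is the flag complex $OL$ with vertices $v^+,v^-$ for $v\in L$, in which $u^\pm$ and $v^\pm$ are adjacent exactly when $u$ and $v$ are. We have $\wX_L=\prod_i\wX_{L_i}$, the subgroup $\prod_iS_{L_i}$ has finite index in $S_L$, and each $\wX_{L_i}$ is irreducible as a metric space \cite{CS}.

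For a possibly empty simplex $\sigma\neq L$, let $\chi_\sigma\colon A_L\to\ZZ$ send the vertices of $\sigma$ to $0$ and all other vertices to $1$. Below, $(-1)$-acyclic means non-empty, $j$-acyclic is no condition for $j<-1$, and $\Lk(\emptyset)=L$.

\begin{thm}[Meier--Meinert--VanWyk \cite{MMV}; see also \cite{BB,BG}]\label{MMV}
We have $[\chi_\sigma]\in\Sigma^k(A_L;\ZZ)$ if and only if $\Lk(\tau)\setminus\sigma$ is $(k-1-|\tau|)$-acyclic for every face $\tau$ of $\sigma$, including the empty one. We have $[\chi_\sigma]\in\Sigma^k(A_L)$ if and only if, in addition, $L\setminus\sigma$ is $(k-1)$-connected. The same criteria apply to $-\chi_\sigma$.
\end{thm}

\section{Characters of irreducible lattices}
Let $\Gamma$ act geometrically on $M\times X$ and let $V$ be the vertex set of $X$. For a finite index subgroup $\Lambda$ of a vertex stabiliser, let $\mu(\Lambda)$ be the volume of $M/\Lambda$ divided by the order of the kernel of $\Lambda\to\Isom(M)$. Then $\mu$ is conjugation invariant and $\mu(\Lambda')=[\Lambda:\Lambda']\mu(\Lambda)$. So for any $\Gamma$-invariant function $b$ on ordered pairs of adjacent vertices we have the mass transport identity
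\begin{equation}\label{mass}
\sum_{x\in V/\Gamma}\mu(\Gamma_x)\sum_{y\sim x}b(x,y)=\sum_{x\in V/\Gamma}\mu(\Gamma_x)\sum_{y\sim x}b(y,x).
\end{equation}
Indeed, both sides equal the sum of $\mu(\Gamma_x\cap\Gamma_y)b(x,y)$ over orbits of pairs.

\begin{lemma}\label{split}
Let $\Gamma$ act geometrically on $M\times X$, where $X=X_1\times\dots\times X_m$, preserving each factor. If $\varphi$ vanishes on the stabilisers of vertices of $X$, then $\varphi=\sum_i\varphi_i$, where $\varphi_i$ is a character with a height function $h_i$ on $X_i$. In particular, every height function for $\varphi$ differs from $\sum_ih_i$ by a bounded function.
\end{lemma}
\begin{proof}
Write $y\sim_ix$ if $x$ and $y$ span an edge in the direction of $X_i$. For $f\colon V\to\RR$ put $D_if(x)=\sum_{y\sim_ix}(f(x)-f(y))$ and $D=\sum_iD_i$. These operators commute. Let $C$ be the finite-dimensional space of invariant functions on $V$, with the inner product given by the weights $\mu(\Gamma_x)$. If $g\in C$ and $f$ is invariant or $\varphi$-equivariant, then $D_if\in C$, and \eqref{mass} gives
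\[\langle D_if,g\rangle=\frac12\sum_{x\in V/\Gamma}\mu(\Gamma_x)\sum_{y\sim_ix}(f(x)-f(y))(g(x)-g(y)).\]
So $D_if$ is orthogonal to the constants, and $D|_C$ is self-adjoint with kernel the constants. By subtracting an element of $C$ from any $\varphi$-equivariant function, we therefore find a $\varphi$-equivariant $h$ with $Dh=0$. Now $DD_ih=D_iDh=0$, so $D_ih$ is constant, and hence zero.

Fix an edge $uv$ of $X_i$ and consider $h(u,\cdot)-h(v,\cdot)$ as a function on the vertices of $\prod_{j\neq i}X_j$. It takes finitely many values and is annihilated by each $D_j$ with $j\neq i$. By the maximum principle it is constant. It follows that $h(x)=\sum_ih_i(x_i)$ for some functions $h_i$. The functions $h_i(\gamma x_i)-h_i(x_i)$ depend on separate variables and have constant sum $\varphi(\gamma)$, so each is a constant $\varphi_i(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
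The main point is the following.

\begin{claim}\label{vanish}
Every character $\varphi$ of $\Gamma$ vanishes on the stabilisers of vertices of $X$.
\end{claim}
\begin{proof}[Proof of Claim]
We may pass to finite index subgroups, so assume $\Gamma$ preserves each factor of $M$. By Selberg's lemma, a vertex stabiliser has a finite index subgroup $\Lambda$ whose image in $\Isom(M)$ is torsion-free. Hodge theory on the closed manifold $M/\Lambda$ gives a harmonic function $u\colon M\to\RR$ with $u(gy)=u(y)+\varphi(g)$ for $g\in\Lambda$. For $\gamma\in\Gamma$, the harmonic function $u\circ\gamma-u$ is invariant under the cocompact group $\Lambda\cap\gamma^{-1}\Lambda\gamma$, so it is constant. Thus $\omega=du$ is $\Gamma$-invariant. It suffices to show that $\omega=0$.

Write $\omega=\omega_0+\dots+\omega_r$ according to the factors $\EE^n,Y_1,\dots,Y_r$. The corresponding projections are parallel and commute with the Ricci operator. By the Weitzenb\"ock formula each $\omega_j$ is harmonic on $M/\Lambda$, and so closed. A closed form with components in only one factor is pulled back from that factor.

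For $j\geq1$, the projection of $\Gamma$ to $\Isom(Y_j)$ is non-discrete by Theorem~\ref{CM}. Its closure has finite covolume, so by the Borel density theorem its Lie algebra is a non-zero ideal. The closure therefore contains $\Isom(Y_j)^\circ$. This group preserves no non-zero $1$-form, so $\omega_j=0$. Finally, the coefficients of $\omega_0$ are bounded harmonic functions on $\EE^n$, so they are constant. If $\omega_0\neq0$, then $\Gamma$ acts by translations on an $\RR$-factor of $\EE^n$, contradicting Lemma~\ref{centre}.
\end{proof}

By Armstrong's theorem \cite{Arm}, $\pi_1(X/\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by the point stabilisers, and similarly for each $X_i$. This gives the first isomorphism. It also identifies $H^1(X_i/\Gamma;\RR)$ with the space of characters having a height function on $X_i$. These spaces span $H^1(\Gamma;\RR)$ by Claim~\ref{vanish} and Lemma~\ref{split}. Their sum is direct: if $\sum_i\varphi_i=0$, then $\sum_ih_i$ is bounded on $X$, so each $h_i$ is bounded and each $\varphi_i$ is zero.
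\end{proof}

\section{Fibring lattices in products of trees and symmetric spaces}\label{sec.trees}

\subsection{Pushing spheres upwards}
All of our obstructions come from the next lemma. The map $\psi$ in its proof is a non-equivariant version of the one in the $\Sigma$-criterion of Bieri and Renz \cite{BR,Renz}.

\begin{lemma}\label{push}
Let $\Gamma$ act geometrically on $M\times X$, and let $h$ be a height function for $\varphi$, where $[\varphi]\in\Sigma^k(\Gamma)$ (resp. $\Sigma^k(\Gamma;\ZZ)$). Suppose $h$ is bounded above on $K\subseteq X$. For all $t\in\RR$ and $0\leq j<k$ there is $\delta$ such that every $j$-sphere (resp. reduced $j$-cycle) in $X_{\geq t}$ at distance more than $\delta$ from $K$ is null-homotopic (resp. a boundary) in $X\setminus K$.
\end{lemma}
\begin{proof}
We may assume $k$ is finite. Take $\lambda$ as in Theorem~\ref{Brown} and larger than the oscillation of $h$ on every closed cell.

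\begin{claim}
For each $a>0$ there is a continuous map $\psi\colon X^{(j)}\to X$ of bounded displacement with $h\circ\psi\geq h+a$.
\end{claim}
\begin{proof}[Proof of Claim]
The group $\Gamma$ acts by conjugation on maps from closed cells to $X$. Since $X$ is locally finite, an orbit contains only finitely many maps with a given domain. For $0\leq i\leq j$ we construct a finite union of orbits $\calf_i$, consisting of maps $g$ defined on $i$-cells and satisfying $h\circ g\geq h+a+2\lambda(j-i)$.

For $\calf_0$, send one vertex from each orbit to a sufficiently high vertex and take all translates. Given $\calf_{i-1}$, choose one $i$-cell $e$ from each orbit. There are finitely many maps $\partial e\to X$ whose restrictions to the $(i-1)$-faces lie in $\calf_{i-1}$. By Theorem~\ref{Brown}, each extends to a map $g$ on $e$ with
\[h\circ g\geq\min_eh+a+2\lambda(j-i+1)-\lambda\geq\max_eh+a+2\lambda(j-i).\]
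Choose one extension of each, and let $\calf_i$ consist of their translates. We can now define $\psi$ skeleton by skeleton so that its restriction to each $i$-cell lies in $\calf_i$. Its displacement is bounded because only finitely many orbits of maps are used.
\end{proof}

Choose $a$ with $t+a-2\lambda>\sup_Kh$. A map $f\colon S^j\to X_{\geq t}$ has a cellular approximation $f'\colon S^j\to X^{(j)}$ obtained by moving each point within a closed cell. The distance between $f$ and $\psi f'$ is bounded by a constant $\delta$ independent of $f$. If $f$ lies further than $\delta$ from $K$, then the geodesic homotopy from $f$ to $\psi f'$ misses $K$. Moreover, $\psi f'$ lies in $X_{\geq t+a-\lambda}$, so it is null-homotopic in $X_{\geq t+a-2\lambda}$, which also misses $K$.

In the homological case, first double $\lambda$ so that fillings can be taken to be cellular. Run the same induction, assigning cellular $i$-chains to oriented $i$-cells. This gives an augmentation-preserving chain map $\psi$ in degrees at most $j$, with $\psi(e)$ supported at height at least $\max_eh+a$ and within a bounded distance of $e$. Since balls are contractible, $\psi$ is chain homotopic to the inclusion by a homotopy of bounded displacement. We conclude as before.
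\end{proof}

\subsection{Trees}

\begin{lemma}\label{rays}
Let $\Gamma$ act geometrically on $M\times\calt$, where $\calt$ is a leafless tree, and let $h$ be a height function on $\calt$ for some $\varphi$. If $\calt$ is a line, then $h$ is at bounded distance from an affine function. Otherwise, every oriented edge is the first edge of a geodesic ray on which $h$ is bounded below.
\end{lemma}
\begin{proof}
The first statement holds because $\Gamma$ contains a non-trivial translation. For the second we may assume that $\varphi(\gamma)>0$ for some $\gamma$. Then $\gamma$ is hyperbolic, and $h\to\infty$ along every ray converging to a translate of its attracting end $\xi$.

Suppose $\Gamma$ fixes $\xi$. Let $b(x,y)$ be $1$ if $y$ is the neighbour of $x$ towards $\xi$, and $0$ otherwise. Then \eqref{mass} gives $\sum_x\mu(\Gamma_x)(\deg x-2)=0$, which is impossible. So $\Gamma\xi$ has at least two points, and the lines joining its points form an invariant subtree. As $\calt$ is leafless and the action is cocompact, this subtree is $\calt$. Hence every edge lies on a line along which $h\to\infty$ in both directions.
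\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}, except for the last sentence]
Say $\varphi_1,\dots,\varphi_s$ are the non-zero components, and use the height function $h=h_1+\dots+h_s$ on $X$.

We first show that $[\varphi]\notin\Sigma^s(\Gamma;\ZZ)$. For $i\leq s$, apply Lemma~\ref{rays} to the stabiliser of a vertex of $\prod_{j\neq i}X_j$. This gives a line $\ell_i\subseteq X_i$, through a vertex $x_i$, on which $h_i$ is bounded below. There is a retraction $X_i\to\ell_i$ preserving the distance to $x_i$. The function $h$ is constant on
\[K=\{(x_1,\dots,x_s)\}\times X_{s+1}\times\dots\times X_m,\]
and the retractions define a map $X\setminus K\to\RR^s\setminus\{0\}$. Consider the round $(s-1)$-spheres in a flat $\ell_1\times\dots\times\ell_s\times\{\mathrm{pt}\}$ centred at its intersection with $K$. They are non-zero in $\widetilde H_{s-1}(X\setminus K)$, they lie in a fixed $X_{\geq t}$, and they are arbitrarily far from $K$. So $[\varphi]\notin\Sigma^s(\Gamma;\ZZ)$ by Lemma~\ref{push}.

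Now let $s\geq2$; we show that $[\varphi]\in\Sigma^{s-1}(\Gamma)$. For $i\leq s$, every vertex $x$ of $X_i$ is the origin of a ray on which $h_i\to\infty$ and $h_i\geq h_i(x)-c$. By cocompactness $c$ can be chosen independently of $x$. Given $a>0$, move each vertex along its ray until $h_i$ has increased by $a$. Extend this to a homotopy of $X_i$, starting at the identity, in which each edge stays in the union of itself and the rays from its endpoints. After enlarging $c$, independently of $a$, this homotopy never lowers $h_i$ by more than $c$.

The product of these homotopies never lowers $h$ by more than $sc$. A cell of $X^{(s-1)}$ projects to a vertex in one of $X_1,\dots,X_s$, so the final map raises $h$ on $X^{(s-1)}$ by at least $a-sc$. Let $j\leq s-2$. A $j$-sphere in $X^{(j)}\cap X_{\geq t}$ bounds a disc in $X^{(s-1)}$. Applying the homotopy with $a$ large shows that the sphere is null-homotopic in $X_{\geq t-sc}$. Cellular approximation and Theorem~\ref{Brown} now give $[\varphi]\in\Sigma^{s-1}(\Gamma)$.

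The criterion for fibring follows, since $H^1(X_i/\Gamma;\ZZ)\neq0$ exactly when $X_i/\Gamma$ contains a cycle.
\end{proof}

\section{Obstructions in Salvetti complexes}
In this section $X=\wX_L$, the group $\Gamma$ is a uniform lattice in $\Isom(M)\times S_L$, and $h$ is a height function on $X$ for a character $\varphi$.

\subsection{Standard trees}
Two distinct vertices of $L$ are \emph{twins} if they have the same link. Twins are not adjacent, so they lie in the same $L_i$. Partition the vertices of $L$ into classes according to their links. A \emph{standard tree} is a component of the union of the edges of $X$ with labels in a given class. If $a$ has no twin, the standard trees labelled $a$ are lines, which we call \emph{$a$-lines}. All other standard trees are regular of valence at least $4$. For pairwise adjacent classes, the corresponding standard trees through a vertex span a convex subcomplex isomorphic to their product. We call this a \emph{standard product}.

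Two edges at a vertex lie in the same standard tree exactly when the corresponding vertices of $OL$ have the same link. So $S_L$ permutes the standard trees, and hence the standard products. Each vertex lies in finitely many standard products, so the stabiliser in $\Gamma$ of a standard product $P$ acts geometrically on $M\times P$. A finite index subgroup of this stabiliser preserves the factors of $P$. Thus Lemma~\ref{rays} applies to each standard tree, and Lemma~\ref{split} gives the following.

\begin{lemma}\label{orthant}
Let $\rho_1,\dots,\rho_q$ be rays from a vertex $x$ in distinct factors of a standard product. If $h$ is bounded below (resp. bounded) on each $\rho_i$, then it is bounded below (resp. bounded) on $\rho_1\times\dots\times\rho_q$.\qed
\end{lemma}

\subsection{From a lattice to the Artin group}
The next proof exhibits copies of subcomplexes of $OL$ which are far out in $X$ but not far down. We detect them by retracting onto a link, an idea from \cite{BB}.

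\begin{prop}\label{obstruct}
Let $x$ be a vertex of $X$ and let $\sigma\neq L$ be a possibly empty simplex of $L$. Suppose that each $a\in\sigma$ has no twin and that $h$ is bounded on the $a$-line through $x$. If $[\varphi]\in\Sigma^k(\Gamma)$, then $[\chi_\sigma]\in\Sigma^k(A_L)$. The same holds for the homological invariants.
\end{prop}
\begin{proof}
By Lemma~\ref{rays}, for each vertex $v\notin\sigma$ we can choose $w\in\{v^+,v^-\}$ and a ray $\rho_w$ from $x$ in a standard tree, with initial direction $w$, on which $h$ is bounded below. For $a\in\sigma$, let $\rho_{a^+}$ and $\rho_{a^-}$ be the halves of the $a$-line through $x$. For a face $\tau$ of $\sigma$, let $L_\tau\subseteq OL$ be the full subcomplex on the chosen vertices $w$ and the vertices $a^\pm$ with $a\in\tau$. It is obtained from $L$ by deleting the vertices of $\sigma'=\sigma\setminus\tau$ and doubling those of $\tau$.

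\begin{claim}
The complex $L_\tau$ is $(k-1)$-connected (resp. $(k-1)$-acyclic).
\end{claim}
\begin{proof}[Proof of Claim]
Let $K$ be the flat through $x$ spanned by the $a$-lines with $a\in\sigma'$, so that $K=\{x\}$ if $\sigma'$ is empty. The rays indexed by a simplex of $L_\tau$ lie in distinct factors of a standard product. So for $R>0$ we can define
\[f_R\colon L_\tau\to X,\qquad\sum_wt_ww\longmapsto\bigl(\rho_w(Rt_w)\bigr)_w.\]
By Lemma~\ref{orthant}, $h$ is bounded on $K$, and the images of all the $f_R$ lie in a single $X_{\geq t}$. The hyperplanes crossing these rays have labels outside $\sigma'$, so they miss $K$. Hence the distance from $f_R(L_\tau)$ to $K$ tends to infinity with $R$. By Lemma~\ref{push}, it now suffices to find $\pi\colon X\setminus K\to L_\tau$ such that each $\pi f_R$ is homotopic to the identity.

For a vertex $w$ of $O(L\setminus\sigma')$, let $\calh_w$ be the set of hyperplanes dual to an edge leaving a vertex of $K$ in direction $w$. These sets are pairwise disjoint. For $H\in\calh_w$, let $c_H\colon X\to[0,1]$ be affine on cubes, equal to $0$ at the vertices on the same side of $H$ as $K$, and equal to $1$ at the other vertices. Put $c_w=\max_{H\in\calh_w}c_H$. This function is $1$-Lipschitz.

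Let $y\notin K$. The smallest cube containing $y$ has a vertex $u\notin K$. The first edge of a shortest edge path from $K$ to $u$ is dual to some $H\in\calh_w$ with $c_H(u)=1$, so $c_w(y)>0$. Next suppose that $c_H(y)$ and $c_{H'}(y)$ are positive, where $H\in\calh_w$, $H'\in\calh_{w'}$, and $w\neq w'$. The pair $(c_H,c_{H'})$ takes the value $(1,1)$ at some vertex of that cube. It takes the value $(0,0)$ on $K$, and the values $(1,0)$ and $(0,1)$ at neighbours of $K$. So $H$ and $H'$ cross, and $w$ is adjacent to $w'$. Therefore
\[y\longmapsto\frac{\sum_wc_w(y)\,w}{\sum_wc_w(y)}\]
is a continuous map $X\setminus K\to O(L\setminus\sigma')$. Let $\pi$ be its composition with the simplicial retraction onto $L_\tau$ which identifies $v^+$ with $v^-$ for each $v\notin\sigma$.

The first hyperplane crossing $\rho_w$ belongs to $\calh_w$ and separates all the later ones from $K$. So the value of $c_w$ at $f_R(\sum t_ww)$ is $\min(1,Rt_w)$, and the remaining functions $c_{w'}$ vanish there. Thus $\pi f_R$ maps each simplex to itself and is homotopic to the identity.
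\end{proof}

For $\tau=\emptyset$ the claim says that $L\setminus\sigma$ is $(k-1)$-connected (resp. $(k-1)$-acyclic). For $\tau\neq\emptyset$, put $B=\Lk(\tau)\setminus\sigma$, viewed in $L_\tau$. Then $L_\tau$ contains the join of $B$ with the $(|\tau|-1)$-sphere $O\tau$, and $B$ is the link in $L_\tau$ of the simplex $\tau^+=\{a^+:a\in\tau\}$. Define a map of augmented chain complexes, of degree $-|\tau|$, by sending $\beta*\tau^+$ to $\beta$ and all simplices not containing $\tau^+$ to $0$. For a reduced cycle $z$ of $B$, it sends the cycle $z*[O\tau]$ to $z$. So $\widetilde H_j(L_\tau)$ surjects onto $\widetilde H_{j-|\tau|}(B)$, and $B$ is $(k-1-|\tau|)$-acyclic. Now apply Theorem~\ref{MMV}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
The vertex stabilisers of $\Gamma$ are finite, so every character has a height function. Apply Proposition~\ref{obstruct} with $M$ a point and $\sigma=\emptyset$. By Theorem~\ref{MMV}, $L$ is $(k-1)$-connected and $\ker\chi_\emptyset$ is of type $\F_k$.
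\end{proof}

\subsection{Star-rigidity}
In a star-rigid factor, irreducibility forces some line to be reflected, and $h$ is bounded on such a line.

\begin{prop}\label{necessary}
In Theorem~\ref{A}, (1) implies (3), in both the homotopical and the homological version.
\end{prop}
\begin{proof}
Let $[\varphi]$ lie in the relevant invariant. After passing to a finite index subgroup, $\Gamma$ preserves each factor $X_i=\wX_{L_i}$. By Theorem~\ref{B} we have $\varphi=\sum_i\varphi_i$, with height function $h=\sum_ih_i$.

Suppose $L_i$ is star-rigid and has no twins. The image of $\Gamma$ in $S_{L_i}$ is non-discrete by Theorem~\ref{CM}. So some $\gamma\in\Gamma$ acts non-trivially on $X_i$ while fixing all edges at some vertex pointwise. As $X_i$ is connected, there are adjacent vertices $y$ and $x_i$ such that $\gamma$ fixes all edges at $y$ but not all edges at $x_i$. Let $v$ be the label of the edge $yx_i$.

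Since $L_i$ has no twins, the action of $\gamma$ on the link $OL_i$ of $x_i$ permutes the pairs $\{u^+,u^-\}$, and so induces an automorphism of $L_i$. This automorphism fixes the closed star of $v$, because $\gamma$ fixes every square containing $yx_i$. By star-rigidity it is trivial. Hence $\gamma$ exchanges $a_i^+$ and $a_i^-$ for some $a_i\in L_i$, that is, it reflects the $a_i$-line through $x_i$. As $\gamma$ fixes $x_i$, it preserves $h_i$. On this line $h_i$ is therefore symmetric and, by Lemma~\ref{rays}, at bounded distance from an affine function. So it is bounded there.

Let $\sigma$ be the simplex spanned by these vertices $a_i$, and choose $x_i$ arbitrarily in the other factors. Proposition~\ref{obstruct}, applied at $x=(x_i)_i$, shows that $[\chi_\sigma]$ lies in the corresponding invariant of $A_L$.

It remains to treat any star-rigid $L_i$ containing twins $u,v$. Precomposition with the automorphism $u\mapsto uv^{-1}$ of $A_L$ turns $\chi_\sigma$ into $\chi_{\sigma\cup\{u\}}$. The invariants are preserved by automorphisms, so we may add $u$ to $\sigma$. Theorem~\ref{MMV} now gives (3).
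\end{proof}

\section{Constructing irreducible lattices}

\subsection{The plan}
Let $p$ be a prime. Call a locally compact group \emph{$p$-admissible} if it is compactly generated, is not compact, has an open pro-$p$ subgroup, and has no non-trivial compact normal subgroup. This property is preserved by direct products. We first show that every $p$-admissible group acts on a covering space of $X_L$, provided that $A_L$ has a suitable symmetry of order $p$. We then find lattices in products involving such groups. Finally we lift these lattices to the universal cover, as in the trick of Burger and Mozes \cite{BM}.

\subsection{From an admissible group to a Salvetti complex}
The following replaces the passage through the $3$-regular and $4$-regular trees in \cite{Hua,Hug}.

\begin{prop}\label{cover}
Let $\theta$ be an automorphism of $A_L$ of prime order $p$ which permutes the standard generators and their inverses, and fixes each generator in the closed star of a vertex $v$. Let $G$ be $p$-admissible. Then $G$ acts cubically and cocompactly, with compact open stabilisers, on a connected covering space $Z$ of $X_L$. For every $\theta$-invariant character $\chi$ of $A_L$, viewed as a cellular $1$-cocycle on $X_L$, the action preserves the pullback of $\chi$ to $Z$.
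\end{prop}
\begin{proof}
Let $U$ be an open pro-$p$ subgroup of $G$, and choose $g_1,\dots,g_d$ which together with $U$ generate $G$. Fix $N\geq\max(3,2d)$. Let $Q$ be the free $\ZZ/N$-module on the vertices outside the closed star of $v$. Then $\theta$ acts non-trivially on $Q$; fix $q\in Q$ with $\theta q\neq q$.

Let $W$ be the connected finite cover of $X_{L\setminus v}$ given by the natural map $A_{L\setminus v}\to Q$, which kills $\Lk(v)$. Its vertex set is $Q$, and $\theta$ lifts to an automorphism of $W$ of order $p$ fixing $0$. The preimage of $X_{\Lk(v)}$ in $W$ is $Q\times X_{\Lk(v)}$, and $\theta$ acts on it through the first coordinate. Here $X_{\Lk(v)}$ is a point if the link is empty.

For a compact open subgroup $U'\leq G$ and a continuous homomorphism $c\colon U'\to\langle\theta\rangle$, call the induced $G$-complex $G\times_{U'}W$ a \emph{block}. It is a disjoint union of copies of $W$ indexed by $G/U'$. Its vertices $[1,0]$ and $[1,q]$ lie in one component but in different orbits, and their stabilisers are $U'$ and $\ker c$.

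Let $B_0$ be the block given by $U$ and the trivial homomorphism. Choose distinct elements $q_1,q_1',\dots,q_d,q_d'$ of $Q$. Fix $l\leq d$. The group $U\cap g_lUg_l^{-1}$ is open in two pro-$p$ groups, so there is a sequence
\[U=U_0,\ U_1,\ \dots,\ U_e=g_lUg_l^{-1}\]
of compact open subgroups in which, of any two consecutive terms, one is normal of index $p$ in the other. For each $1\leq j\leq e$ we can therefore take a new block with vertices $y_j,z_j$, in one component but in different orbits, whose stabilisers are $U_{j-1}$ and $U_j$. Also put $z_0=[1,q_l]$ and $y_{e+1}=[g_l,q_l']$ in $B_0$. Then $z_j$ and $y_{j+1}$ have the same stabiliser for $0\leq j\leq e$.

Do this for each $l$, and let $B$ be the disjoint union of all the blocks. The marked vertices lie in pairwise different orbits. So there is a $G$-equivariant involution $\iota$ of the vertex set of $B$ which exchanges each $z_j$ with $y_{j+1}$ and fixes all vertices in unmarked orbits. For every vertex $y$ of $B$, attach a cylinder $X_{\Lk(v)}\times[0,1]$ running from the copy of $X_{\Lk(v)}$ at $y$ to the copy at $\iota(y)$. Call the result $Z$. The action of $G$ extends to $Z$, cocompactly and with compact open stabilisers.

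A choice of coset representatives identifies each component of $B$ with $W$, and so gives a covering map $B\to X_{L\setminus v}$. The complex $X_L$ is obtained from $X_{L\setminus v}$ by attaching both ends of $X_{\Lk(v)}\times[0,1]$ along the inclusion. Each lift of $X_{\Lk(v)}$ to $B$ receives exactly one initial end and one terminal end of a cylinder. So the covering map extends to a covering $Z\to X_L$. Elements of $G$ map copies of $W$ to one another by powers of $\theta$, and they preserve the oriented edges labelled $v$. Hence they preserve the pullback of $\chi$.

Finally, let $Z'$ be the component of $Z$ containing $[1,W]\subseteq B_0$. It contains all the marked vertices. So its stabiliser contains $U$ and every $g_l$, and thus equals $G$. As $Z'$ meets every block, $Z'=Z$.
\end{proof}

\subsection{Arithmetic and Euclidean lattices}

\begin{lemma}\label{arith}
Let $p,p_1,\dots,p_m$ be primes, not necessarily distinct.
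\begin{enumerate}
\item Let $Y$ be an irreducible symmetric space of non-compact type, or $\EE^n$ with $n\geq2$. There are a $p$-admissible group $H_Y$ and a torsion-free uniform lattice $\Delta_Y\leq\Isom(Y)\times H_Y$ which projects injectively to $H_Y$ and non-discretely to $\Isom(Y)$. If $Y=\EE^n$, its linear parts form a dense subgroup of $\SO(n)$.
\item If $m\geq2$, there are $p_i$-admissible groups $H_i$ and a torsion-free uniform lattice $\Delta_0\leq H_1\times\dots\times H_m$ which projects injectively to each factor.
\end{enumerate}
\end{lemma}
\begin{proof}
By Borel--Harder \cite[Theorem~B]{BH}, over any number field $F$ there is an absolutely simple adjoint group $\mathbf G$ of any given type with prescribed forms at finitely many places. Suppose $\mathbf G$ is compact at some real place, and $S$ is a finite set of places containing the archimedean ones. Then an $S$-arithmetic subgroup is a virtually torsion-free uniform lattice in the product of the non-compact groups $\mathbf G(F_w)$ with $w\in S$ \cite[I.3.2]{Mar}, and it injects into each of them. If $w\mid p$ and $\mathbf G$ splits at $w$, then $\mathbf G(F_w)$ is $p$-admissible.

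For (2), choose a totally real field with distinct places $w_i\mid p_i$, for instance a compositum of real quadratic fields in which every $p_i$ splits. Take $\mathbf G$ of type $A_1$, compact at the real places and split at the $w_i$.

For (1) with $Y$ of non-compact type, take $F=\QQ(\sqrt2)$ if the Lie algebra of $\Isom(Y)$ is absolutely simple, and $F=\QQ(\sqrt[3]2)$ if it is complex. Take $\mathbf G$ to have this Lie algebra at one archimedean place, to be compact at the other, and to split at a place $w\mid p$. Put $H_Y=\mathbf G(F_w)$. If the projection to $\Isom(Y)$ were discrete, its kernel would be cocompact in $H_Y$, whereas this kernel is trivial.

The case $Y=\EE^n$ is modelled on the description in \cite{CMe} of an example of Leary and Minasyan \cite{LM}. Put $d=p^4-1$ and give $\RR^n$ the form $x_1^2+d(x_2^2+\dots+x_n^2)$. For $2\leq j\leq n$, let $R_j$ act on the $(x_1,x_j)$-plane by
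\[\frac1{p^2}\begin{bmatrix}1&-d\\1&1\end{bmatrix}\]
and fix the other coordinates. This is a rotation, and it has infinite order because $2/p^2$ is not an algebraic integer. The circle groups in these planes generate $\SO(n)$, so the $R_j$ generate a dense subgroup. Let the free group $\Phi$ of rank $n-1$ act through the $R_j$, give it the discrete topology, and put
\[\Delta_Y=\ZZ[1/p]^n\rtimes\Phi,\qquad H_Y=\QQ_p^n\rtimes\Phi.\]
Since $\ZZ[1/p]^n$ is a uniform lattice in $\RR^n\times\QQ_p^n$ and $\mathrm O(n)$ is compact, $\Delta_Y$ is a uniform lattice in $\Isom(\EE^n)\times H_Y$ with the required projections.

It remains to check that $H_Y$ is $p$-admissible. On the $(x_1,x_j)$-plane, $R_j+R_j^{-1}$ is multiplication by $2/p^2$, which has negative $p$-adic valuation. It follows that $\Phi$ and the pro-$p$ group $\ZZ_p^n$ generate $H_Y$. It also follows that a compact normal subgroup, which must lie in $\QQ_p^n$, meets each of these planes trivially. Its elements are therefore killed by every $R_j-1$, and so are zero.
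\end{proof}

\subsection{Lifting to the universal cover}

\begin{prop}\label{lift}
Suppose that $n\neq1$, and that $M$ is not a point or $m\geq2$. Given primes $p_1,\dots,p_m$, there are $p_i$-admissible groups $G_i$ with the following property. Let $G_i$ act cocompactly, with compact open stabilisers, on a connected locally finite cube complex $Z_i$. Suppose the universal cover $X_i$ of $Z_i$ is $\CAT(0)$, geodesically complete, irreducible, and not a line. Then $\Isom(M)\times\prod_i\Aut(X_i)$ contains a torsion-free irreducible uniform lattice $\Gamma$ which acts on each $X_i$ by lifts of elements of $G_i$.
\end{prop}
\begin{proof}
Let $Y$ range over $Y_1,\dots,Y_r$ and, if $n\neq0$, also $\EE^n$. Apply Lemma~\ref{arith} with $p=p_1$, taking $\Delta_0$ and $H_1$ trivial if $m=1$. Put
\[G_1=H_1\times\prod_YH_Y,\qquad G_i=H_i\quad(i\geq2),\qquad\Delta=\Delta_0\times\prod_Y\Delta_Y.\]
The kernel of the action of $G_i$ on $Z_i$ is compact and normal, hence trivial. So $\Delta$ acts faithfully and geometrically on $M\times\prod_iZ_i$. Let $\Gamma$ be the group of all lifts of elements of $\Delta$ to $M\times\prod_iX_i$. It is a uniform lattice. It is torsion-free, since both its normal subgroup $\prod_i\pi_1(Z_i)$ and the quotient $\Delta$ are.

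No finite index subgroup of $\Gamma$ preserves a non-trivial splitting of $\EE^n$. By the de Rham decomposition \cite{FL} and Theorem~\ref{CM}, it suffices to show that $\Gamma$ projects non-discretely to every product $P$ of some, but not all, of the spaces $Y$ and $X_i$.

\noindent\textbf{Case 1:} \emph{$P$ involves some $X_i$ and omits another.} Choose a vertex in each $Z_l$ such that $X_l$ occurs in $P$. The subgroup of $\Delta_0$ fixing these vertices acts cocompactly on the product of the remaining $Z_l$, so it is infinite. It acts faithfully on $Z_i$ and trivially on $M$. Lifting it gives infinitely many elements of $\Gamma$ which fix a common point of $P$ and act differently on $P$.

\noindent\textbf{Case 2:} \emph{$P$ involves every $X_i$.} Then $P$ omits some $Y$. The stabiliser in $\Delta_Y$ of a vertex of $Z_1$ acts cocompactly on $Y$, so it is infinite. We conclude as in Case~1.

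\noindent\textbf{Case 3:} \emph{$P$ involves no $X_i$.} Then $P$ involves some $Y$, and the projection of $\Gamma$ contains the non-discrete projection of $\Delta_Y$.
\end{proof}

\section{Fibrations over the circle}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
If $n=1$, every uniform lattice is reducible by Lemma~\ref{centre}, applied to a subgroup of index at most $2$. If $L$ is a cone, then some $L_i$ is a point and $S_{L_i}$ is discrete, so every uniform lattice is reducible by Theorem~\ref{CM}. Assume from now on that $n\neq1$ and that each $L_i$ has at least two vertices.

Let $\sigma$ be any simplex consisting of one vertex $a_i$ from each star-rigid $L_i$. If $L_i$ is star-rigid, let $\theta_i\in\Aut(A_{L_i})$ invert $a_i$ and fix the other generators. As $L_i$ is not a join, it has a vertex whose closed star misses $a_i$. If $L_i$ is not star-rigid, let $\theta_i$ be induced by an automorphism of $L_i$ of prime order fixing a closed star. In both cases $\theta_i$ satisfies the hypotheses of Proposition~\ref{cover} and preserves the restriction of $\chi_\sigma$ to $A_{L_i}$.

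Let $p_i$ be the order of $\theta_i$. Take the groups $G_i$ from Proposition~\ref{lift} and the covers $Z_i$ of $X_{L_i}$ from Proposition~\ref{cover}. We obtain a torsion-free irreducible uniform lattice $\Gamma$ in $\Isom(M)\times S_L$. This proves the first assertion.

The group $\Gamma$ preserves the pullback of the cocycle $\chi_\sigma$ to $\wX_L$. Integrating this cocycle gives a function $h$ which is affine on cubes. It is a height function both for $\chi_\sigma$ and for a character $\varphi\colon\Gamma\to\ZZ$, and $\varphi\neq0$ because $h$ is unbounded. Apply Theorem~\ref{Brown} to $\pm h$ and to both groups. It shows that $[\pm\varphi]$ lies in an invariant of $\Gamma$ exactly when $[\pm\chi_\sigma]$ lies in the corresponding invariant of $A_L$. By Theorem~\ref{MMV}, (3) implies (2). Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{necessary}.

For $k=\infty$ we argue as in \cite[Theorem~5.4]{Hug}. The kernel $N$ in (2) is of type $\F_\infty$ and has finite cohomological dimension, so it has a finitely dominated classifying space. It is a torsion-free subgroup of a group acting geometrically on a finite-dimensional $\CAT(0)$ space, so $\widetilde K_0(\ZZ N)=0$ by Bartels--L\"uck \cite{BL}. Wall's finiteness obstruction \cite{Wall} therefore vanishes, and $N$ has a finite classifying space.
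\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{C}]
Let $d_i\geq3$ be the valence of $X_i$, and take the groups $G_i$ from Proposition~\ref{lift} with every $p_i=2$. Apply Proposition~\ref{cover} to the free group on $a,b$, with $\theta$ inverting $a$ and with $v=b$. We get an action of $G_i$ on a $4$-regular graph which preserves the labels and the orientations of the $b$-edges.

Split each vertex into two, one incident to the $a$-edges and one to the $b$-edges, and join the two by $d_i-2$ new edges. The group $G_i$ acts on the resulting $d_i$-regular graph $Z_i$, whose universal cover is $X_i$. Let $\Gamma$ be the lattice given by Proposition~\ref{lift}. Counting $b$-edges with sign defines an unbounded height function on $X_i$ for an integral character $\varphi_i$ of $\Gamma$. Then $\sum_i\varphi_i$ has $m$ non-zero components, so its kernel is of type $\F_{m-1}$ by Section~\ref{sec.trees}.
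\end{proof}

\subsection{Examples}\label{sec.examples}
Assume that $M$ is not a point and that $n\neq1$.

\begin{example}
Let $k=1$ and suppose $L$ is not a cone. Condition (3) asks that $L\setminus\sigma$ is connected and contains a neighbour of each vertex of $\sigma$. This implies that $L$ is connected. Conversely, if $m\geq2$ then any choice of $\sigma$ works. If $m=1$ and $L$ is connected, take $\sigma$ to be empty or a leaf of a spanning tree, as appropriate. So $\Isom(M)\times S_L$ has an algebraically fibred irreducible uniform lattice if and only if $L$ is connected.
\end{example}

\begin{example}
The path with four vertices is star-rigid and is not a join. Taking $\sigma$ to be an endpoint, we see that (3) holds with $k=\infty$. So $\Isom(M)\times S_L$ has an irreducible uniform lattice fibring over the circle. In particular this holds for $M=\EE^n$ with $n\geq2$.
\end{example}

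\begin{example}
Let $L$ be a flag triangulation of the dunce hat. It is contractible, so $A_L$ fibres over the circle. Every edge lies in at least two triangles, so $L$ is not a cone and every vertex link contains a cycle. It follows that $L$ is not a join, as it would otherwise contain the suspension of a cycle and have $H_2(L)\neq0$. Any two triangles are connected by a gallery crossing only edges which lie in exactly two triangles, so $L$ is star-rigid. No vertex link is $1$-acyclic. Hence $\Isom(M)\times S_L$ has irreducible uniform lattices, but all of them have $\Sigma^3(\Gamma;\ZZ)=\emptyset$.

In contrast, let $L'$ be the wedge of three copies of $L$ at corresponding vertices. It is contractible, not a join, and not star-rigid. So $\Isom(M)\times S_{L'}$ has an irreducible uniform lattice fibring over the circle, although again no vertex link is $1$-acyclic.
\end{example}

\subsection{Torsion}
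The last proof uses a non-separable subgroup to force torsion into every finite index subgroup. This idea goes back to Wise \cite{Wis}; see also \cite{Hug2}.

\begin{proof}[Proof of Theorem~\ref{E}]
Let $\Lambda=\ZZ[i]$ and $\alpha=(2+i)/(2-i)$. The Leary--Minasyan group $\Gamma_0$ \cite{LM} is the HNN extension of $\Lambda$ whose stable letter $t$ conjugates $(2-i)\Lambda$ to $(2+i)\Lambda$ by multiplication by $\alpha$. It acts isometrically on $\EE^2=\mathbb C$, with $\Lambda$ translating and $t$ multiplying by $\alpha$. Let $S$ be a non-abelian finite simple group, let $\Lambda$ permute the factors of $S^{\Lambda/5\Lambda}$ by translation, and put
\[\Gamma=\Gamma_0*_\Lambda\bigl(S^{\Lambda/5\Lambda}\rtimes\Lambda\bigr).\]
This is the fundamental group of a graph of groups with two vertices and two edges. Its Bass--Serre tree $\calt$ has valences $11$ and $|S|^{25}$. Let $\Gamma$ act on $\EE^2$ through its retraction onto $\Gamma_0$. Both vertex groups act geometrically on $\EE^2$, and the vertex group $\Lambda$ acts faithfully. So $\Gamma$ is a uniform lattice in $\Isom(\EE^2)\times\Aut(\calt)$.

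Let $N$ be a finite index normal subgroup of $\Gamma$. It contains $5^eq\Lambda$ for some $e\geq0$ and some integer $q$ prime to $5$. Conjugating by $t^{\pm e}$ shows that it contains $(2\pm i)^{2e}q\Lambda$. Since $2+i$ and $2-i$ are coprime, it contains $q\Lambda$. The element $q\in\Lambda$ conjugates a factor $S$ to a different factor, which commutes with it. So the image of $S$ in $\Gamma/N$ is abelian, and $S\leq N$. Thus $\Gamma$ is not virtually torsion-free.

For $n\geq3$, the group $\ZZ^{n-2}\times\Gamma$ is a reducible uniform lattice in $\Isom(\EE^n)\times\Aut(\calt)$. All its finite index subgroups have torsion, whereas a group fibring over the circle is torsion-free.
\end{proof}

\end{document}
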